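\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theoreme}{Theorem}[section]
\newtheorem{rem}[theoreme]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{A short proof of the Rousset--Tzvetkov criterion\\
of transverse linear instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the abstract instability criterion of Rousset and
Tzvetkov. A rank-one correction reduces the eigenvalue problem to one real
equation, which is solved by the intermediate value theorem.
\end{abstract}
\maketitle

\section{Introduction}

This note is about the eigenvalue problem
\begin{equation}\label{prob}
\sigma A(k)U=L(k)U,
\end{equation}
in which $k$ is a real parameter and $L(k)$ is self-adjoint. It arises when a
Hamiltonian equation in the plane is linearized about a solitary wave $Q(x)$
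and the perturbation is taken proportional to $e^{\sigma t+iky}$. A nonzero
solution with $\sigma>0$ and $k\neq0$ then describes a growing transverse
oscillation of the wave. Rousset and Tzvetkov \cite{RT} found conditions on
$L(k)$ alone under which such a solution exists, and checked them for the
KP-I, Euler--Korteweg and Gross--Pitaevskii equations. For later uses of their
criterion, see for instance \cite{Paddick}, \cite{BBN}.

We work in the setting of \cite{RT}. Let $H$ be a real Hilbert space with
scalar product $(\cdot,\cdot)$, and let $\mathcal D$ be a Banach space
continuously embedded in $H$. The maps $k\mapsto L(k)$ and $k\mapsto A(k)$ are
$\mathcal C^1$ from $\mathbb R$ to $\mathcal L(\mathcal D,H)$, and each $L(k)$
is self-adjoint in $H$ with domain $\mathcal D$. Neither skew symmetry nor
invertibility is required of $A(k)$.

The proof in \cite{RT} has two parts. First, one follows the bottom of the
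spectrum of $L(k)$ up to a value $k_0>0$ where it vanishes, and shows that
$\Ker L(k_0)$ is a line. This takes a count of negative eigenvalues, a case
distinction and a block coercivity estimate; a shortcut is given in
\cite[Remark 2.1]{RT} under the stronger assumption that $L'(k)$ is positive
for all $k>0$. Second, one bifurcates from $(\sigma,k)=(0,k_0)$ by the
Lyapounov--Schmidt method and the implicit function theorem in Banach spaces.
This second part goes back to Groves, Haragus and Sun \cite{GHS}, see also
\cite[Lemma 3.1]{RT2} and \cite{HSS}. A related criterion, with hypotheses
expressed in terms of spatial dynamics, is due to Godey \cite{Godey}.

Here we dispense with both parts. We observe that one fixed rank-one
correction makes $L(k)$ invertible for all $k>0$ at once. This gives a formula
for $U$, and it only remains to see that a real function of $k$ changes sign.
The function is a Weinstein--Aronszajn determinant \cite[Chapter IV, \S6]{Kato},
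a classical device which also underlies the Birman--Schwinger principle.
Related reductions in stability theory are the Krein matrix of Kapitula
\cite{Kapitula} and, closest to ours, the scalar function used by Stanislavova
and Stefanov \cite{SS} for quadratic pencils with one negative direction. The
persistence of a sign change is also the simplest instance of the parity of
Fitzpatrick and Pejsachowicz \cite{FP}. No result from these theories is
needed below.

The assumptions of \cite{RT} are as follows.
\begin{itemize}
\item[{\bf (H1)}] For some $K>0$ and $\alpha>0$, one has
$L(k)\geq\alpha\,{\rm Id}$ whenever $|k|\geq K$.
\item[{\bf (H2)}] For each $k\neq0$, there is $c_k>0$ with
$Sp_{ess}(L(k))\subset[c_k,+\infty)$.
\item[{\bf (H3)}] If $k_1\geq k_2\geq0$, then $L(k_1)\geq L(k_2)$. Moreover,
$(L'(k)U,U)>0$ whenever $k>0$ and $U\in\Ker L(k)\setminus\{0\}$.
\item[{\bf (H4)}] Apart from one simple isolated eigenvalue $-\lambda<0$, the
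spectrum of $L(0)$ lies in $[0,+\infty)$.
\end{itemize}

We shall prove \cite[Theorem 1.1]{RT} in the following form.

\begin{theoreme}\label{main}
Under {\rm (H1--4)}, for every sufficiently small $\sigma>0$ there are $k>0$
and $U\in\mathcal D\setminus\{0\}$ which solve \eqref{prob}.
\end{theoreme}

Besides the spectral theorem, the only fact of spectral theory that we use is
Weyl's theorem \cite[Section XIII.4]{RS}: the essential spectrum of a
self-adjoint operator, that is, its spectrum with the isolated eigenvalues of
finite multiplicity removed, is unchanged by adding a bounded symmetric
operator of finite rank.

Section \ref{secproof} contains the proof, followed by two remarks on what
else it gives. In Section \ref{secex} we illustrate it on the black soliton
and show that the second half of (H3) cannot be omitted.

\section{Proof of Theorem \ref{main}}\label{secproof}

Dividing $L$ and $A$ by $2\lambda$, we may assume that $\lambda=1/2$. Let
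$\psi\in\mathcal D$ be a unit eigenvector of $L(0)$ for the eigenvalue $-1/2$,
and set
$$
M(k)U=L(k)U+(U,\psi)\psi .
$$
By (H4), we have $(L(0)U,U)\geq-\frac12(U,\psi)^2$. Hence, by (H3),
\begin{equation}\label{pos}
(M(k)U,U)\geq(M(0)U,U)\geq\tfrac12(U,\psi)^2,
\qquad k\geq0,\quad U\in\mathcal D.
\end{equation}

We first show that $M(k):\mathcal D\to H$ is invertible for $k>0$. By (H2) and
Weyl's theorem, $0\notin Sp_{ess}(M(k))$, so it suffices to prove injectivity.
If $M(k)U=0$, then $(U,\psi)=0$ by \eqref{pos}, and thus $L(k)U=0$. The
function $s\mapsto(L(s)U,U)=(M(s)U,U)$ is nonnegative and nondecreasing on
$[0,k]$ and vanishes at $k$, so it vanishes on $[0,k]$. Therefore
$(L'(k)U,U)=0$, and (H3) forces $U=0$.

Next, we reduce \eqref{prob} to a real equation. Since $(L(0)\psi,\psi)<0$, we
can fix $a\in(0,K)$ with $(L(a)\psi,\psi)<0$. Invertible operators form an open
subset of $\mathcal L(\mathcal D,H)$ on which inversion is continuous. As
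$[a,K]$ is compact, there is thus $\sigma_0>0$ such that
$$
U(\sigma,k)=\big(M(k)-\sigma A(k)\big)^{-1}\psi\in\mathcal D\setminus\{0\},
\qquad g(\sigma,k)=1-(U(\sigma,k),\psi)
$$
are defined and continuous for $|\sigma|\leq\sigma_0$ and $k\in[a,K]$. By the
definition of $M(k)$,
\begin{equation}\label{red}
\big(L(k)-\sigma A(k)\big)U(\sigma,k)=g(\sigma,k)\,\psi,
\end{equation}
so every zero of $g$ gives a nonzero solution of \eqref{prob}.

Finally, we find the sign of $g(0,\cdot)$ at the two endpoints. For
$U=U(0,K)$, (H1) and \eqref{red} give
$$
0<(L(K)U,U)=g(0,K)\big(1-g(0,K)\big),
$$
so $g(0,K)>0$. For $U=U(0,a)$, we have $M(a)U=\psi$, and \eqref{pos} gives
$$
0\leq\big(M(a)(U-\psi),U-\psi\big)=(U,\psi)-2+(M(a)\psi,\psi)
=(L(a)\psi,\psi)-g(0,a),
$$
so $g(0,a)<0$. By continuity, $g(\sigma,a)<0<g(\sigma,K)$ for every
sufficiently small $\sigma>0$, and the intermediate value theorem provides
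$k\in(a,K)$ with $g(\sigma,k)=0$. Theorem \ref{main} is proved. \qed

\begin{rem}\label{weak}
The theorem still holds if $L$ and $A$ are merely continuous in $k$ and the
second half of {\rm (H3)} is replaced by
\begin{equation}\label{ker}
\Ker L(0)\cap\Ker L(k)=\{0\},\qquad k>0.
\end{equation}
Indeed, a derivative appeared only in the proof of injectivity. If $M(k)U=0$,
then \eqref{pos} gives $(U,\psi)=0$ and $(M(0)U,U)=0$. Since $M(0)\geq0$, it
follows that $M(0)U=0$. Thus $L(0)U=L(k)U=0$, and $U=0$ by \eqref{ker}.
Condition \eqref{ker} follows from {\rm (H3)}, because $(L(s)U,U)$ vanishes on
$[0,k]$ when $U$ lies in both kernels.
\end{rem}

\begin{rem}
The branch of solutions built in \cite{RT} can also be read from $g$. Under
{\rm (H1--4)}, $g$ is $\mathcal C^1$, and differentiating $M(k)U(0,k)=\psi$
yields
$$
\partial_kg(0,k)=\big(L'(k)U(0,k),U(0,k)\big).
$$
By \eqref{red} and {\rm (H3)}, this is positive at every zero of $g(0,\cdot)$.
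Hence there is exactly one such zero $k_0$ in $(a,K)$, and the zeros of $g$
near $(0,k_0)$ form a $\mathcal C^1$ curve $k=k(\sigma)$. Moreover,
$\Ker L(k_0)$ is a line, since $L(k_0)V=0$ is equivalent to
$V=(V,\psi)\,U(0,k_0)$.
\end{rem}

\section{Examples}\label{secex}

Since the hypotheses are unchanged, Theorem \ref{main} covers all the
applications in \cite[Section 3]{RT}. We return only to one of them, for which
$g(0,\cdot)$ is explicit, and then give a counterexample.

\subsection{The black soliton of the Gross--Pitaevskii equation}
The function $\tanh x$ is a stationary solution of
$i\partial_tu+\frac12\Delta u+(1-|u|^2)u=0$. As shown in
\cite[Section 3.3]{RT}, its linearization leads to \eqref{prob} with
$H=L^2(\mathbb R)^2$, $\mathcal D=H^2(\mathbb R)^2$,
$$
A=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
L(k)=\frac12(-\partial_{xx}+k^2)+
\begin{pmatrix}2-3\sech^2x&0\\0&-\sech^2x\end{pmatrix},
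$$
and (H1--4) hold. Here $\lambda=1/2$ and $\psi=(0,2^{-1/2}\sech x)$. Thus
$M(k)\psi=\frac12(k^2+1)\psi$ and
$$
g(0,k)=\frac{k^2-1}{k^2+1}.
$$

In this example we may also fix $k\in(0,1)$ and vary $\sigma$. Since
$M(k)\geq k^2/2$ and $A$ is bounded and skew symmetric, the closed operator
$M(k)-\sigma A$ and its adjoint are both bounded below by $k^2/2$. Hence
$U=U(\sigma,k)$ is defined and continuous for all real $\sigma$, with
$\|U\|\leq2/k^2$. Taking the scalar product of $(M(k)-\sigma A)U=\psi$ with
$A\psi\in\mathcal D$, we get
$$
\sigma(U,\psi)=(U,M(k)A\psi).
$$
The right-hand side is bounded, so $g(\sigma,k)\to1$ as $\sigma\to+\infty$,
whereas $g(0,k)<0$. We recover the classical fact \cite{KT} that every wave
number $k\in(0,1)$ is unstable.

\subsection{A monotone family without instability}
Take $H=\mathcal D=\mathbb R^2$, the same matrix $A$, and
$$
L(k)=\begin{pmatrix}k^2-1&0\\0&h(k)\end{pmatrix},\qquad
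h(k)=\big(\max(k^2-4,0)\big)^2 .
$$
Then (H1), (H2), (H4) and the first half of (H3) hold. However,
$$
\det\big(L(k)-\sigma A\big)=(k^2-1)h(k)+\sigma^2\geq\sigma^2,
$$
so \eqref{prob} has no nonzero solution with $\sigma>0$. Thus the second half
of (H3), which was relaxed to \eqref{ker} in Remark \ref{weak}, cannot be
removed altogether.

\end{document}
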